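# Fourier representation of the Galtchouk–Kunita–Watanabe decomposition by term-by-term integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Tella, Haubold and Keller-Ressel proved that the variance-optimal strategy, the hedging residual and the predictable covariation of two residuals are pointwise Fourier integrals of the corresponding objects for exponential claims. We give a short proof of their three main theorems. We expand the exponential claim once in an absolutely convergent series that separates frequency from randomness. This series constructs all the required measurable versions, and integrating it term by term gives all the identities. The proof uses no stochastic Fubini theorem, no theory of parameter-dependent stochastic integrals, no vector-valued integral and no Itô formula. It also removes the semimartingale, factor and smoothness assumptions.

## 1. The theorem and earlier proofs

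### Notation

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},P)$ satisfy the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_T$. Write $L^2=L^2(P;\mathbb C)$, with norm $\|\cdot\|$. Fix a real square-integrable martingale $S$, and let $m(A)=E\int_0^T 1_A\,d\langle S,S\rangle$, a finite measure on the predictable $\sigma$-field.

For $\xi\in L^2$, the càdlàg martingale $H^\xi_t=E[\xi\mid\mathcal F_t]$ has a unique Galtchouk–Kunita–Watanabe (GKW) decomposition [9]:
$$
H^\xi=E\xi+G^\xi+L^\xi,\qquad G^\xi=\vartheta^\xi\cdot S .
$$
Here the *strategy* $\vartheta^\xi$ lies in $L^2(m)$, and the *residual* $L^\xi$ is a square-integrable martingale with $L^\xi_0=0$ and $\langle L^\xi,S\rangle=0$. Each term is linear in $\xi$. Brackets are complex bilinear. As in [4], the variation of a complex process is $\operatorname{Var}(C)=\operatorname{Var}(\operatorname{Re}C)+\operatorname{Var}(\operatorname{Im}C)$.

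Equality of processes means indistinguishability. Equality of strategies means equality $m$-a.e. A *jointly measurable version* of a family $U(z)$ is a product-measurable function of $(t,\omega,z)$ that equals $U(z)$ in this sense for **every** $z$. Jointly progressive, optional and predictable versions are defined likewise. Following [4], a family is said to have one of these properties if it has such a version.

Integrals in $z$ are ordinary integrals at fixed $(t,\omega)$. A scalar series or integral is given the value $0$ where it does not converge absolutely. This convention preserves measurability.

### The statement

Let $X_T$ be an $\mathbb R^n$-valued random variable. For $j=1,2$, let $R^j\in\mathbb R^n$ satisfy $Ee^{2R^j\cdot X_T}<\infty$. Let $\zeta^j$ be a finite complex measure on $\{z\in\mathbb C^n:\operatorname{Re}z=R^j\}$, and put
$$
\eta^j=\int e^{z^\top X_T}\,\zeta^j(dz).
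$$
Write $\vartheta^j,L^j$ for the GKW terms of $\eta^j$, and $H(z),\vartheta(z),L(z)$ for those of $e^{z^\top X_T}$. Put $C(z,w)=\langle L(z),L(w)\rangle$.

The main results of [4] are the following (Theorems 4.6, 4.8 and 4.9 in the arXiv numbering).

**(A)** If $H(\cdot)$ is jointly progressive and $\vartheta(\cdot)$ is jointly predictable, then
$$
\vartheta^j=\int\vartheta(z)\,\zeta^j(dz),\qquad L^j=\int L(z)\,\zeta^j(dz),
$$
$$
\Big(\int\vartheta(z)\,\zeta^j(dz)\Big)\cdot S=\int\big(\vartheta(z)\cdot S\big)\,\zeta^j(dz).
$$

**(B)** If $C$ is jointly measurable, then so is $\operatorname{Var}(C)$, and
$$
E\iint \operatorname{Var}(C)_T\,d|\zeta^1|\,d|\zeta^2|<\infty. \tag{1}
$$
If also $D=\iint C\,d\zeta^1d\zeta^2$ is predictable, then
$$
\langle L^1,L^2\rangle=D,\qquad E\langle L^1,L^2\rangle_T=\iint E[C_T]\,d\zeta^1d\zeta^2. \tag{2}
$$
If moreover $C(z,w)=\int_0^\cdot K(z,w)_s\,ds$ with $K$ jointly progressive, then
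$$
\langle L^1,L^2\rangle=\int_0^\cdot\!\iint K_s\,d\zeta^1d\zeta^2\,ds,\qquad
E\langle L^1,L^2\rangle_T=\int_0^T\!\!\iint E[K_s]\,d\zeta^1d\zeta^2\,ds. \tag{3}
$$

**(C)** Suppose that $X$ is a locally square-integrable semimartingale, $S=e^{X^1}$, and $H(z)_t=f(t,X_t,z)$ with $f$ Borel and $C^{1,2}$ in $(t,x)$. Then the hypotheses of (A), (1) and (2) hold. So do their one-parameter analogues in [4, Proposition 4.2], which we list in Section 4.

These results supply the strategies and covariances that solve the semi-static variance-optimal hedging problem [5].

### Earlier proofs

The Fourier method for quadratic hedging is due to Hubalek, Kallsen and Krawczyk [7] for Lévy models, and to Kallsen and Pauwels [8] for affine models.

The proof in [4] first establishes a Fubini theorem for martingales and brackets, and a monotone class lemma. It then invokes the measurable stochastic integrals of Stricker and Yor [11] and Jacod's stochastic Fubini theorem. Part (C) rests on explicit formulas obtained from Itô calculus with jump measures. Chatziandreou and Karbach [2] extend the interchange to several assets. Di Tella, Keller-Ressel and Ongarato [6] check its measurability hypotheses directly in the rough Heston model.

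The shortest related argument we know is that of Wang and Wang [12, Theorem 3.5], given in the rough Hawkes–Heston model. They use the fact that bounded linear maps commute with Bochner integrals. This represents the strategy and the residual as Hilbert-space-valued integrals and gives the mean square error.

That argument alone does not give (A)–(C). Evaluation at $(t,\omega)$ is not a bounded functional on those Hilbert spaces, and one still needs jointly predictable versions and the identity for the bracket process. Rosestolato [10, Lemma 2.1 and Theorem 2.3] carries out the passage from Bochner integrals to pathwise integrals for abstract linear operators. It takes simple-function approximations, subsequences and repeated modifications on null sets, and gives versions for almost every parameter.

## 2. What is new

A *mixture* consists of a measurable space $(Z,\mathcal Z)$, a finite complex measure $\zeta$ on it, and a $\mathcal Z\otimes\mathcal F$-measurable function $g$ such that
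$$
g(z)\in L^2\ \text{ for all }z,\qquad \int\|g(z)\|\,|\zeta|(dz)<\infty .
$$
Its *claim* is $\eta=\int g(z)\,\zeta(dz)$, which exists a.s. by Tonelli's theorem.

**Theorem.** *Let $(g,\zeta)$ and $(g',\zeta')$ be mixtures with claims $\eta$ and $\eta'$. Let each of $M,N$ stand for one of $H,G,L$.*

*(a) The family $M^{g(z)}$ has a jointly optional version. The families $\vartheta^{g(z)}$ and $\langle M^{g(z)},N^{g'(w)}\rangle$ have jointly predictable versions. These versions do not depend on $\zeta,\zeta'$.*

*(b) We have $\eta,\eta'\in L^2$ and, with absolutely convergent integrals,*
$$
M^\eta=\int M^{g(z)}\,\zeta(dz),\qquad \vartheta^\eta=\int\vartheta^{g(z)}\,\zeta(dz), \tag{4}
$$
$$
\langle M^\eta,N^{\eta'}\rangle=\iint\langle M^{g(z)},N^{g'(w)}\rangle\,\zeta(dz)\,\zeta'(dw). \tag{5}
$$

*(c) These identities hold for any jointly measurable versions (jointly predictable ones in the case of $\vartheta$).*

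**Corollary.** *Statements (A) and (B) hold. The conclusion of (C) holds without its assumptions: $X_T$ may be any random vector with the stated exponential moments, and $S$ any square-integrable martingale.*

The contribution is the proof, together with the removal of hypotheses that comes with it. We write $g(z)=\sum_k a_k(z)d_k$, with deterministic coefficients and fixed claims $d_k$. The argument is then
$$
\int M^{g(z)}\,\zeta(dz)=\int\sum_k a_k(z)M^{d_k}\,\zeta(dz)=\sum_k\Big(\int a_k\,d\zeta\Big)M^{d_k}=M^\eta ,
$$
and the same line works for strategies and brackets. Only countably many processes have to be chosen, so joint measurability can be read off the formula. Existence of versions and interchange of integrals, which are separate problems in [4], become one step.

The ingredients are classical. Lemma 1 below is the standard proof of the Banach–Mazur theorem that a separable Banach space is a quotient of $\ell^1$ [1, §2.3], run with a parameter. Such series also underlie Grothendieck's description of vector-valued $L^1$ as a projective tensor product and Mikusiński's approach to the Bochner integral. Relying only on linearity and norm bounds is the viewpoint of [10, 12]. General results on the existence of measurable versions go back to [11]. We use no result from these sources.

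## 3. Proof of the Theorem

### Three standard bounds

For a process $U$, put $U^*=\sup_{t\le T}|U_t|$ and $\|U\|_*=EU^*$. For a strategy, put $\|\vartheta\|_*=\int|\vartheta|\,dm$. All that we need from stochastic analysis is
$$
\|M^\xi\|_*\le2\|\xi\|,\qquad \|\vartheta^\xi\|_*\le\|S_T\|\,\|\xi\|, \tag{6}
$$
$$
\|\langle M^\xi,N^{\xi'}\rangle\|_*\le E\operatorname{Var}\big(\langle M^\xi,N^{\xi'}\rangle\big)_T\le2\|\xi\|\,\|\xi'\|. \tag{7}
$$

Indeed, orthogonality gives $\|M^\xi_T\|\le\|\xi\|$, and $\int|\vartheta^\xi|^2dm=\|G_T^\xi\|^2$. So (6) follows from Doob's inequality $\|U^*\|\le2\|U_T\|$ and Cauchy–Schwarz. For real square-integrable martingales, the Kunita–Watanabe inequality gives $E\operatorname{Var}(\langle U,V\rangle)_T\le\|U_T\|\|V_T\|$. Summing over real and imaginary parts gives (7).

### Separation of variables

**Lemma 1.** *There are unit vectors $d_1,d_2,\ldots\in L^2$ and measurable functions $a_k:Z\to[0,\infty)$, depending only on $g$, such that for every $z$*
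$$
\sum_k a_k(z)\le2\|g(z)\|,\qquad g(z)=\sum_k a_k(z)\,d_k\quad\text{in }L^2 .
$$

*Proof.* A product-measurable function is measurable for the $\sigma$-field generated by countably many rectangles. Hence all the $g(z)$ lie in a separable space $L^2(\mathcal G)$, with $\mathcal G$ countably generated. (In the Fourier case, $\mathcal G=\sigma(X_T)$.) Take $(d_k)$ dense in its unit sphere.

Put $r_0(z)=g(z)$ and
$$
r_{i+1}(z)=r_i(z)-\|r_i(z)\|\,d_{k_i(z)},
$$
where $k_i(z)$ is the least index that makes $\|r_{i+1}(z)\|\le\frac12\|r_i(z)\|$. Such an index exists by density. By induction and Tonelli's theorem, $r_i$ is jointly measurable, and $\|r_i(z)\|$ and $k_i(z)$ are measurable in $z$.

Since $\|r_i(z)\|\le2^{-i}\|g(z)\|$, telescoping gives the absolutely convergent series $g(z)=\sum_i\|r_i(z)\|\,d_{k_i(z)}$. Set $a_k(z)=\sum_{i:\,k_i(z)=k}\|r_i(z)\|$. ∎

### Term-by-term integration

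**Lemma 2.** *Let $(U_k)$ be a countable family of càdlàg processes, or of strategies, with $\|U_k\|_*\le B$ for all $k$.*

*(i) For $b\in\ell^1$, the series $\sum_k b_kU_k$ converges in $\|\cdot\|_*$ to its pointwise sum.*

*(ii) If $a_k\ge0$ are measurable and $\int\sum_k a_k\,d|\zeta|<\infty$, then*
$$
\int\sum_k a_k(z)U_k\;\zeta(dz)=\sum_k\Big(\int a_k\,d\zeta\Big)U_k .
$$

*Proof.* For processes, Tonelli's theorem gives
$$
E\sum_{k\ge n}|b_k|U_k^*\le B\sum_{k\ge n}|b_k|,\qquad
E\int\sum_k a_k(z)U_k^*\,|\zeta|(dz)\le B\int\sum_k a_k\,d|\zeta|<\infty .
$$
The first bound shows that the series in (i) converges absolutely and uniformly in $t$, a.s., and also in $\|\cdot\|_*$. By the second bound, outside one null set $\int\sum_k a_k(z)U_k^*\,|\zeta|(dz)<\infty$. There the sum and the integral in (ii) converge absolutely and can be exchanged, for every $t$.

For strategies, replace $E$ by $\int dm$ and $U_k^*$ by $|U_k|$. ∎

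### Proof of (a)

By (6) and (7), the maps $\xi\mapsto M^\xi$ and $\xi\mapsto\vartheta^\xi$ are bounded linear, and $(\xi,\xi')\mapsto\langle M^\xi,N^{\xi'}\rangle$ is bounded bilinear. Let $(a_k,d_k)$ and $(a'_l,d'_l)$ be given by Lemma 1 for $g$ and $g'$.

Suppose $\xi=\sum b_kd_k$ and $\xi'=\sum b'_ld'_l$ with $b,b'\in\ell^1$. Applying the maps to partial sums and using Lemma 2(i), we get
$$
M^\xi=\sum_k b_kM^{d_k},\qquad
\vartheta^\xi=\sum_k b_k\vartheta^{d_k},\qquad
\langle M^\xi,N^{\xi'}\rangle=\sum_{k,l}b_kb'_l\langle M^{d_k},N^{d'_l}\rangle, \tag{8}
$$
where the sums are pointwise.

Take $b=a(z)$ and $b'=a'(w)$. The right sides of (8) are then versions of the three families. Each summand is a measurable function of the parameter times one fixed process. That process is optional in the first series and predictable in the other two. This proves (a).

### Proof of (b)

Put $c_k=\int a_k\,d\zeta$. By Lemma 1, $c\in\ell^1$ and
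$$
E\Big|\eta-\sum_{k\le n}c_kd_k\Big|\le\int\sum_{k>n}a_k\,d|\zeta|\longrightarrow0 .
$$
Since $\sum c_kd_k$ also converges in $L^2$, we have $\eta=\sum c_kd_k\in L^2$. Likewise $\eta'=\sum c'_ld'_l$ with $c'_l=\int a'_l\,d\zeta'$.

Now integrate the three series of part (a) by Lemma 2(ii). For the third, use the coefficients $a_k(z)a'_l(w)$ and the measure $\zeta\otimes\zeta'$. The results are the right sides of (8) with $b=c$ and $b'=c'$. These equal $M^\eta$, $\vartheta^\eta$ and $\langle M^\eta,N^{\eta'}\rangle$, which proves (4) and (5).

### Proof of (c)

Take another jointly measurable version of $M^{g(z)}$. Let $\Lambda$ be the set of $(\omega,z)$ at which its path differs from that of our version.

The set $\Lambda$ is measurable for the completion of $P\otimes|\zeta|$. If the other version has right-continuous paths, it is enough to compare at rational times and at $T$, because our series converges uniformly in $t$ outside a $P\otimes|\zeta|$-null set. For arbitrary paths, use the measurable projection theorem [3, Chapter III]: for a complete finite measure space $(Y,\mathcal Y,\mu)$, the projection onto $Y$ of a set in $\mathcal B([0,T])\otimes\mathcal Y$ lies in $\mathcal Y$.

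For each $z$, the section of $\Lambda$ is $P$-null. By Fubini's theorem, for almost every $\omega$ the two paths agree for $|\zeta|$-almost every $z$. Their integrals therefore agree for all $t$.

The same argument applies to brackets, with $\zeta\otimes\zeta'$ in place of $\zeta$. For strategies, apply Fubini's theorem directly to $m\otimes|\zeta|$. ∎

## 4. Proof of the Corollary

Take $g(z)=e^{z^\top X_T}$. On the $j$-th strip, $\|g(z)\|^2=Ee^{2R^j\cdot X_T}$ is a finite constant. So $(g,\zeta^j)$ is a mixture with claim $\eta^j$.

**(A).** The formulas for $\vartheta^j$ and $L^j$ are (4). The remaining identity is (4) with $M=G$, since $G^{\eta^j}=\vartheta^j\cdot S$.

**(B).** The variation of a càdlàg path on $[0,t]$ is the limit of its variation sums along the partitions $\{it2^{-n}:0\le i\le 2^n\}$. These sums are jointly measurable, so $\operatorname{Var}(C)$ is too. Then (1) follows from (7) and Tonelli's theorem.

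The first identity in (2) is (5) with $M=N=L$. The second follows from it by (1) and Fubini's theorem.

For (3), note that $\int_0^T|K_s|\,ds\le\operatorname{Var}(C)_T$ a.s. for each $(z,w)$. By (1), $K$ is integrable for $P\otimes ds\otimes|\zeta^1|\otimes|\zeta^2|$. Insert in (2) the continuous version $\int_0^\cdot K_s\,ds$ of $C$, taken to be the zero path where $\int_0^T|K_s|\,ds=\infty$. Fubini's theorem gives both identities in (3).

**(C).** By part (a) of the Theorem, $H(\cdot)$ is jointly optional, hence jointly progressive, and $\vartheta(\cdot)$ and $C$ are jointly predictable. Integrating out parameters preserves measurability, so $D$ is predictable.

It remains to check the hypotheses of [4, Proposition 4.2(i),(ii)]. For $U(z)=H(z)$ or $L(z)$ and a square-integrable martingale $V$, they are:

- $\sup_z\|U(z)_T\|<\infty$;
- $U(z)$ is measurable in $z$, and $\int U(z)\,\zeta^j(dz)$ is adapted;
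- $\langle U(z),V\rangle$ is jointly measurable, and its integral is predictable.

The first holds because $\|U(z)_T\|\le\|g(z)\|$. The second follows from joint optionality. For the third, apply part (a) with $N=H$ and the one-point mixture $g'=V_T$. None of this uses the assumptions of (C). ∎

The existence of a Lebesgue density, in (3) and in its analogue [4, Proposition 4.2(iii)], remains a hypothesis, since brackets need not be absolutely continuous. Closed formulas for $\vartheta(z)$ and $C(z,w)$ in particular models, such as those of [4, Theorem 3.2], play no part in the proof. By part (c) of the Theorem, any such formula that is jointly predictable may be inserted in (A) and (B).
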